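\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sac}{\Sigma_{\rm ac}}
\newcommand{\Sloc}{\Sigma_{\rm loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Interaction removes the point spectrum of two particles\\
on a disordered Bethe lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two interacting quantum particles in an IID random potential on the
Bethe lattice. If the one-particle operator has a mobility edge, the
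non-interacting pair has dense point spectrum embedded in absolutely continuous
spectrum. We prove that this coexistence is destroyed by the interaction. The
results cover bosons with an on-site interaction and spinless fermions with a
nearest-neighbor one, for potentials with a positive density on the line. If one
particle has any extended states, then (1) for every nonzero interaction strength
the pair has almost surely no eigenvalues, and (2) for almost every strength its
spectrum is purely absolutely continuous, provided that one particle has no
singular continuous spectrum.
\end{abstract}

\section{Introduction. The model and results}

The rigorous theory of finitely many interacting particles in a random potential
has been mainly a theory of the insulating phase. Chulaevsky and Suhov
\cite{CS09a,CS09b}, by multi-scale analysis, and Aizenman and Warzel \cite{AW09a},
by fractional moments, showed that localization at strong disorder survives
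short-range interactions. See \cite{KN,FW} for later developments. In the regimes
treated there, no particle can occupy an extended state.

A different question arises when the one-particle operator has a mobility edge.
Without interaction, two localized particles form a bound state. The same total
energy can also be shared by a localized particle and an extended one, so the
eigenvalues of the pair are embedded in absolutely continuous (AC) spectrum. An
interaction allows one particle to move to another well and eject its partner, as
in the Auger effect. Mott's argument against the coexistence of localized and
extended states \cite{M} suggests that the embedded eigenvalues then disappear.
To our recollection, the question is raised in this form in the review
\cite{AW09b}. Numerical work on two-body mobility edges can be found in \cite{SO}.

The existing methods do not decide it. For one particle, Mott's principle is a
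theorem of Jak\v si\'c and Last \cite{JL}, whose proof uses the fact that each
random variable enters as a rank-one perturbation. For two particles the rank is
infinite, and the non-interacting operator shows that the conclusion can fail.
The golden rule theorems of $N$-body theory \cite{S73,AHS} concern small or
generic perturbations of systems with decaying potentials. Nor is the effect
automatic: the two-particle Hubbard chain with one impurity has an embedded
eigenvalue for a range of parameters \cite{ZBK}.

We answer the question for two particles on the Bethe lattice, where both
one-particle phases are known to occur \cite{A94,K,ASW,AW13,AL}. The interaction is
deterministic, homogeneous and of arbitrary size. In brief:
\begin{itemize}
\item If one particle has AC spectrum, the interacting pair has no eigenvalues at
any energy.
\item If, in addition, one particle has no singular continuous (SC) spectrum, the
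spectrum of the pair is purely AC for almost every interaction strength. At
energies that two extended particles can share, this holds for every nonzero
strength.
\end{itemize}
We know of no earlier proof that an interaction removes the embedded point
spectrum of a multi-particle Anderson model.

\subsection{The two-particle Hamiltonian}

Let $\T$ be the regular tree of degree $K+1$, $K\ge2$, with a root $0$. We write
$x\sim y$ for neighbors and put $\sigma(x)=(-1)^{{\rm dist}(0,x)}$. The
one-particle Hamiltonian in $\ell^2(\T)$ is
\[
(h\varphi)(x)=\sum_{y\sim x}\varphi(y)+V(x)\varphi(x).
\]
It is self-adjoint on the domain of $V$. We also apply this formula to functions
that are not square summable. Put $H_0=h\otimes\one+\one\otimes h$. We treat two
cases in parallel.
\begin{itemize}
\item \emph{Bosons}: $\cH\subset\ell^2(\T^2)$ consists of the symmetric functions,
and $\cC=\{(x,x):x\in\T\}$.
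\item \emph{Fermions}: $\cH$ consists of the antisymmetric functions, and
$\cC=\{(x,y):x\sim y\}$.
\end{itemize}
Let $\Pi$ be the orthogonal projection onto $\cH$, and let $P$ be multiplication by
the indicator of $\cC$. The two-particle Hamiltonian in $\cH$ is
\begin{equation}
H_U=H_0+UP,\qquad U\in\R .
\end{equation}
The bosonic case is also the singlet sector of the Hubbard model.

\subsection{The assumptions and results}

We use the following conditions.

\medskip\noindent
\textsf{(V)}: \emph{The variables $V(x)$ are IID, with a density $\varrho$ that is
bounded, continuous and strictly positive on $\R$.}

\smallskip\noindent
\textsf{(AC)}: \emph{With positive probability, $h$ has some AC spectrum.}

\smallskip\noindent
\textsf{(NSC)}: \emph{With probability one, $h$ has no SC spectrum.}

\medskip
Let $\Sac$ be the non-random essential support of the AC spectrum of $h$ (see
Section \ref{ss:GF}). Writing $|\cdot|$ for Lebesgue measure, set
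\[
J=\{E\in\R:\ |\Sac\cap(E-\Sac)|>0\}.
\]
This set is open. If $\Sac\supset(-a,a)$, then $J\supset(-2a,2a)$.

\begin{theorem}\label{main}
Assume \textsf{\upshape(V)} and \textsf{\upshape(AC)}.

\noindent{\bf(A)} For every $U\neq0$, with probability one, $H_U$ has no
eigenvalues.

\smallskip\noindent
Assume in addition \textsf{\upshape(NSC)}. Then, with probability one:

\noindent{\bf(B)} for almost every $U\in\R$, the spectrum of $H_U$ is purely AC;

\noindent{\bf(C)} for every $U\ne0$, the spectrum of $H_U$ in $J$ is purely AC.
\end{theorem}

For Gaussian or Cauchy potentials, \textsf{(AC)} holds at weak disorder for every
$K$ \cite{K,ASW}. All three conditions hold in the regime of Aggarwal and Lopatto
\cite{AL}. Take a fixed Gaussian or Cauchy density $\varrho_0$, a hopping amplitude
$\gamma/(K\ln K)$ with $\gamma>1/(4\|\varrho_0\|_\infty)$, and $K$ large. (The size
and sign of the hopping are removed by scaling and by conjugation with $\sigma$.)
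Their theorem splits the line into an interval of AC spectrum and two half-lines
of pure point spectrum. In this regime the eigenvalues of $H_0$ are dense in $\R$,
while $H_U$, $U\neq0$, has none.

We do not treat three or more particles or interactions of longer range. Outside
$J$, we do not exclude SC spectrum for a null set of values of $U$. The proof uses
branching in an essential way and does not apply to $\mathbb Z^d$, $d\ge3$, where
one-particle AC spectrum was recently obtained in \cite{OAI}.

The argument has two main ingredients. The first is algebraic: on a tree, the free
two-particle equation has many solutions that meet $\cC$ in a finite set
(Lemma \ref{test}). Their restrictions to $\cC$ span a dense subspace, and we show
that $P\psi$ is orthogonal to them for any bound state $\psi$. The second is
probabilistic: every branch of the tree contains wells at enough energies to
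receive one of the particles (Lemma \ref{wells}).

Section \ref{s:one} collects the one-particle facts. Assertion {\bf(A)} is proved
in Section \ref{s:A}, and assertions {\bf(B)}, {\bf(C)} in Section \ref{s:B}. Two
proofs are deferred to the appendices. Conditions \textsf{(V)} and \textsf{(AC)}
are in force throughout.

\section{One-particle estimates}\label{s:one}

\subsection{The Green functions. Extended and localized energies}\label{ss:GF}

For an oriented edge $\ell=(p,w)$, the \emph{branch} $T_\ell$ is the component of
$w$ after the edge is deleted. Let $h_\ell$ be the restriction of $h$ to $T_\ell$,
and
\[
\Gamma_\ell(\zeta)=\langle\delta_w,(h_\ell-\zeta)^{-1}\delta_w\rangle,\qquad
Y_\ell(\lambda)=\lim_{\eta\downarrow0}\|(h_\ell-\lambda-i\eta)^{-1}\delta_w\|^2
\in(0,\infty].
\]
At real arguments, $\Gamma_\ell$ and the entries of $G(\zeta)=(h-\zeta)^{-1}$ mean
boundary values from the upper half-plane. Call $\lambda$ \emph{$\ell$-regular} if
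it is not an eigenvalue of $h_\ell$ and $\Gamma_{\ell'}(\lambda)$ is finite and
nonzero for $\ell'=\ell$ and for all edges $\ell'$ of $T_\ell$ pointing away from
$p$. For every potential, almost every $\lambda$ is regular for all edges. At such
$\lambda$ one has the usual recursions (cf.\ \cite{AW15})
\begin{equation}\label{rec}
\frac1{\Gamma_\ell}=V(w)-\lambda-\sum_{\ell'}\Gamma_{\ell'},\quad
\im\Gamma_\ell=|\Gamma_\ell|^2\sum_{\ell'}\im\Gamma_{\ell'},\quad
Y_\ell=|\Gamma_\ell|^2\Big(1+\sum_{\ell'}Y_{\ell'}\Big),
\end{equation}
with sums over the $K$ edges $\ell'=(w,c)$, $c\ne p$. In particular,
\begin{equation}\label{tail}
\PP\{|\Gamma_\ell(\lambda)|>R\mid V(x),\,x\ne w\}\le 2\|\varrho\|_\infty/R .
\end{equation}
For almost every $\lambda$, the probabilities of $\{\im\Gamma_\ell(\lambda)=0\}$
and $\{Y_\ell(\lambda)<\infty\}$ both solve $q=q^K$, so each is $0$ or $1$. Define
the disjoint sets
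\[
\Sac=\{\lambda:\im\Gamma_\ell(\lambda)>0\text{ a.s.}\},\qquad
\Sloc=\{\lambda:Y_\ell(\lambda)<\infty\text{ a.s.}\}.
\]
Condition \textsf{(AC)} says that $|\Sac|>0$.

We need two classical results. The first is \emph{spectral averaging}
\cite{SW,CH,AW15}. Let $H$ be self-adjoint, $N\geq0$ bounded, and $\mu_t$ the
spectral measure of $N^{1/2}\xi$ for $H+tN$. Then for Borel sets $B$,
\begin{equation}\label{SA}
\int_\R\mu_t(B)\,dt\le|B|\,\|\xi\|^2,
\end{equation}
with equality if $N$ is the orthogonal projection onto $\xi$.

The second is the \emph{Simon--Wolff criterion} \cite{SW}, for that rank-one case.
The measure $\mu_t$ is pure point in $B$ for almost every $t$ if and only if
$\int(x-\lambda)^{-2}d\mu_0(x)<\infty$ for almost every $\lambda\in B$. It has no
SC part for almost every $t$ if and only if, at almost every $\lambda$, this
integral is finite or $\mu_0$ has positive density. We apply the criterion at each
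vertex and use \eqref{rec}. It follows that $h$ and $h_\ell$ have a.s.\ pure point
spectrum in $\Sloc$, and that \textsf{(NSC)} holds if and only if $\Sac\cup\Sloc$
has full measure.

For $\ell$-regular $\lambda$, put $W_\ell(\lambda;p)=1$. For $x\in T_\ell$, let
$W_\ell(\lambda;x)$ be the product of the factors $-\Gamma_{\ell'}(\lambda)$ along
the path from $p$ to $x$. Then $(h-\lambda)W_\ell=0$ on $T_\ell$. Set
$Z_\ell=Y_\ell/(1+|\Gamma_\ell|^2)$.

\begin{lemma}\label{weyl}
Let $\lambda$ be $\ell$-regular, and let $\varphi$ be a square summable function
on $T_\ell\cup\{p\}$ with $(h-\lambda)\varphi=0$ on $T_\ell$. If
$Y_\ell(\lambda)=\infty$, then $\varphi=0$. Otherwise $W_\ell(\lambda)$ is real and
square summable, $\varphi=\varphi(p)W_\ell(\lambda)$, and
\[
\|\varphi\|_{\ell^2(T_\ell)}^2=Z_\ell(\lambda)\big(|\varphi(p)|^2+|\varphi(w)|^2\big).
\]
\end{lemma}

\begin{proof}
The equation reads $(h_\ell-\lambda)\varphi=-\varphi(p)\delta_w$, and
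$h_\ell-\lambda$ is injective. Its range contains $\delta_w$ exactly when
$Y_\ell(\lambda)<\infty$. In that case the preimage of $-\delta_w$ is
$W_\ell(\lambda)$, of squared norm $Y_\ell(\lambda)$.
\end{proof}

\subsection{Eigenvalues and eigenvectors}

The next fact is well known; cf.\ \cite{S94}.

\begin{lemma}\label{nowhere}
Almost surely, no eigenvector of $h$ or of $h_\ell$ vanishes at any vertex. In
particular, the eigenvalues are simple.
\end{lemma}

\begin{proof}
Fix $x$. The energies that are not regular for some edge issuing from $x$ form a
null set, independent of $V(x)$. By \eqref{SA}, a.s.\ this set contains no
eigenvalue whose eigenvector has $\varphi(x)\ne0$. For such an eigenvector, Lemma
\ref{weyl} gives $\varphi=\varphi(x)W_{\ell'}\neq0$ on each branch $T_{\ell'}$ at
$x$. The same argument applies to the tree $T_\ell$.
\end{proof}

Every eigenvector of the non-interacting pair feels the interaction:

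\begin{theorem}\label{free}
Almost surely, $H_0$ has no eigenvector $\psi\in\cH$ with $P\psi=0$.
\end{theorem}

\begin{proof}
See Appendix \ref{a:free}.
\end{proof}

\begin{lemma}\label{wells}
Fix $\ell=(p,w)$. Let $B\subset\Sloc$ be a bounded Borel set, which may depend
measurably on the potential outside $T_\ell$. Almost surely on the event
$\{|B|>0\}$,
\begin{enumerate}
\item[\rm(i)] $h$ has an eigenvalue in $B$;
\item[\rm(ii)] $\int_BZ_\ell(\lambda)\,d\lambda=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the potential outside $T_\ell$. Let $h'$ be $h$ or $h_\ell$, and let
$\mu_x$ be the spectral measure of $\delta_x$ for $h'$. Take a ray
$w=x_0,x_1,\dots$ in $T_\ell$. For $n\ge2$, let $\mathfrak F_n$ be generated by the
potential outside the branch $T_{(x_{n-2},x_{n-1})}$. This branch contains $x=x_n$
and all its neighbors.

The Green functions $\Gamma_{(x,y)}$ of $h'$ are real almost everywhere on $B$.
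Since $\langle\delta_x,(h'-\zeta)^{-1}\delta_x\rangle
=(V(x)-\zeta-\sum_{y\sim x}\Gamma_{(x,y)}(\zeta))^{-1}$, the average of $\mu_x(B)$
over $V(x)$ equals
\[
\int_B\varrho\Big(\lambda+\sum_{y\sim x}\Gamma_{(x,y)}(\lambda)\Big)d\lambda .
\]
By \eqref{tail} and the positivity of $\varrho$, we get
$\mathbb E[\mu_{x_n}(B)\mid\mathfrak F_n]\ge2c$, with $c>0$ independent of $n$. As
$\mu_x(B)\le1$, it follows that $\PP\{\mu_{x_n}(B)\ge c\mid\mathfrak F_n\}\ge c$.

Let $A$ be the event $\mu_{x_n}(B)\to0$. The $\mathfrak F_n$ increase to the full
$\sigma$-algebra, so $\PP(A\cap\{\mu_{x_n}(B)\ge c\})\ge c\,\PP(A)-o(1)$. The left
side tends to zero, hence $\PP(A)=0$. Thus $\operatorname{Tr}\one_B(h')=\infty$.
The spectrum in $B$ is pure point, so $h'$ has infinitely many eigenvalues in $B$.
This proves (i).

The laws of $V(w)$ and $V(w)+t$ are equivalent. Therefore, a.s.\ and for almost
every $t$, the operator $h_\ell+t\langle\delta_w,\cdot\rangle\delta_w$ has
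infinitely many eigenvalues in $B$, with eigenvectors not vanishing at $w$. By
\eqref{SA}, we may assume that these eigenvalues are $\ell$-regular. Let $\mu^t$ be
the spectral measure of $\delta_w$ for this operator. Extend a normalized
eigenvector by $\varphi(p)=t\varphi(w)$. Lemma \ref{weyl} gives
$Z_\ell(\lambda)\mu^t(\{\lambda\})=(1+t^2)^{-1}$ for each of these eigenvalues.
The equality case of \eqref{SA} now yields
$\int_BZ_\ell\,d\lambda=\int dt\int_BZ_\ell\,d\mu^t=\infty$.
\end{proof}

Part (ii) is used for assertion {\bf(A)}, and part (i) for assertion {\bf(B)}.

\subsection{Extended waves}

Let $\Lambda$ be a ball centered at $0$, and let $\ell_j=(p_j,w_j)$ be the edges
leaving it. Put $\Lambda^+=\Lambda\cup\{w_j\}_j$. We abbreviate
$T_j,\Gamma_j,Y_j,Z_j,W_j$ for the objects attached to $\ell_j$. Call $z$
\emph{$j$-open} if it is $\ell_j$-regular and $\im\Gamma_{\ell}(z)>0$ for $\ell_j$
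and all edges beyond it. Call $z$ \emph{open} if it is $j$-open for all $j$.
Almost surely, almost every $z\in\Sac$ is open.

Let $z$ be open, and let $u$ be a function on $\Lambda^+$ with $(h-z)u=0$ on
$\Lambda$. Since $\Gamma_j(z)$ is not real, there is a unique extension of $u$ to
$\T$ with
\begin{equation}\label{wave}
u=\alpha_jW_j(z)+\beta_j\overline{W_j(z)}\quad\text{on }T_j\cup\{p_j\}.
\end{equation}
We call this extension a \emph{wave} of energy $z$. On $T_j$ it depends linearly on
the pair $(u(p_j),u(w_j))$, and it is real if this pair is real. If the pair is
zero, then $u=0$ on $T_j\cup\{p_j\}$, and we say that $u$ \emph{avoids} $T_j$. Put
\[
N_z(u)=\sum_j\frac{|u(w_j)+\Gamma_j(z)u(p_j)|^2}{\im\Gamma_j(z)}
=4\sum_j|\beta_j|^2\im\Gamma_j(z).
\]
An avoided branch does not contribute to $N_z(u)$.

\begin{lemma}\label{transform}
Let $B$ be a bounded set of open energies, and let $u_z$, $z\in B$, be a measurable
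family of waves with $N_z(u_z)\le C$. Then
$(\cF\xi)(z)=\sum_xu_z(x)\xi(x)$ extends from finitely supported $\xi$ to an
operator $\cF:\ell^2(\T)\to L^2(B)$, with $\|\cF\|^2\le\pi C$ and
$\cF h\subset z\cF$.
\end{lemma}

\begin{proof}
A wave for $\Lambda$ is also a wave for any larger ball. By the second identity in
\eqref{rec} (conservation of current), $N_z(u)$ does not change. So we may assume
that $\xi$ is supported in $\Lambda$. For almost every $z$, the function
$v=G(z)\xi$ satisfies $(h-z)v=\xi$ and $v(w_j)=-\Gamma_jv(p_j)$. Summation by parts
over $\Lambda$ gives
\[
\sum_xu(x)\xi(x)=-\sum_jv(p_j)\big(u(w_j)+\Gamma_ju(p_j)\big),\qquad
\im\langle\xi,v\rangle=\sum_j|v(p_j)|^2\im\Gamma_j .
\]
Hence $|\cF\xi(z)|^2\le C\im\langle\xi,G(z)\xi\rangle$. The integral of the right
side is at most $\pi C\|\xi\|^2$. The intertwining relation holds on finitely
supported vectors, which form a core for $h$.
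\end{proof}

A family as in the lemma is called \emph{tame} on $B$. Any measurable family of
waves is tame on each of countably many sets covering its domain. Thus, for
$\xi\in\ell^2(\T)$, the pairing $(u_z,\xi):=\cF\xi(z)$ is defined for almost every
$z$. It is a limit in measure of finite sums, so it is linear in $u_z$. For a tame
family and $\psi\in\ell^2(\T^2)$,
\begin{equation}\label{L2}
\int_B\sum_y|(u_z,\psi(\cdot,y))|^2dz\le\pi C\|\psi\|^2,\qquad
\int_B|u_z(x)|^2dz\le\pi C .
\end{equation}
For real waves, $(\cF^*a)(x)=\int_Ba(z)u_z(x)\,dz$ and $h\cF^*=\cF^*z$.

\section{Absence of eigenvalues}\label{s:A}

\subsection{Free solutions meeting the interaction in a finite set}

For a finitely supported function $q$ on $\T$ with $\sum q=0$, define
$\Phi_q(x,y)=\sum_{v\in T_{(y,x)}}q(v)$ for $x\sim y$. This function is
antisymmetric and finitely supported, and $\sum_{y\sim x}\Phi_q(x,y)=q(x)$.

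\begin{definition}
A real, finitely supported function $d$ on $\T$ is \emph{admissible} if
\[
\sum_xd(x)=\sum_x\sigma(x)d(x)=\sum_x\sigma(x)V(x)d(x)=0 .
\]
Define $e_d\in P\cH$ by $e_d(x,x)=d(x)$ for bosons, and $e_d=\Phi_d$ for fermions.
Put $\kappa(z,\lambda)=2$ for bosons, and $\kappa(z,\lambda)=\lambda-z$ for
fermions.
\end{definition}

\begin{lemma}\label{test}
{\rm(i)} Almost surely, the vectors $e_d$ span a dense subspace of $P\cH$.

{\rm(ii)} For every admissible $d$ there is a function $\Xi(x,y)$ on $\T^2$, each
value being a real polynomial in $(z,\lambda)$, such that
\begin{equation}\label{two}
(h-z)\Xi(\cdot,y)=0,\qquad(h-\lambda)\Xi(x,\cdot)=0,\qquad
\Pi P\,\Xi=\kappa(z,\lambda)e_d .
\end{equation}
Among the pairs with ${\rm dist}(x,y)\le1$, only finitely many have
$\Xi(x,y)\not\equiv0$.
\end{lemma}

\begin{proof}
(i) Let $f\in P\cH$ be orthogonal to all $e_d$. For bosons put
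$\tilde f(x)=f(x,x)$. For fermions write $f(x,y)=\tilde f(x)-\tilde f(y)$ on edges,
which is possible on a tree. In both cases $\sum d\tilde f=0$ for all admissible
$d$. Hence $\tilde f=a+\sigma(b+cV)$ for some constants $a,b,c$. For fermions this
gives $f(x,y)=\sigma(x)(2b+c(V(x)+V(y)))$. Almost surely, $V$ is unbounded on the
even sites, and $V(x)+V(y)$ is unbounded on the edges. Since $f$ tends to zero at
infinity, we obtain $c=0$ and then $f=0$.

(ii) Put $q=\sigma\,(z+\lambda-2V)d$, so that $\sum q=0$. Define
\begin{equation}\label{seed}
\Xi(x,x)=2d(x),\qquad
\Xi(x,y)=\sigma(x)\Phi_q(x,y)+(\lambda-z)\Phi_d(x,y)\quad(x\sim y).
\end{equation}
The first term of $\Xi(x,y)$ is symmetric and the second is antisymmetric. This
gives the third identity in \eqref{two}. Moreover,
\[
\sum_{y\sim x}\Xi(y,x)=2(z-V(x))d(x),\qquad
\sum_{y\sim x}\Xi(x,y)=2(\lambda-V(x))d(x).
\]
So both equations in \eqref{two} hold at all points $(x,x)$. Appendix \ref{a:ext}
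shows that any data with this property extend to $\T^2$.
\end{proof}

A ball $\Lambda$ is \emph{adapted} to $d$ if both entries of each of the finitely
many pairs in (ii) lie in $\Lambda\setminus\{p_j\}_j$. Then
\begin{equation}\label{corner}
\Xi=0\quad\text{on }\{p_j,w_j\}\times\{p_j,w_j\}\quad\text{for every }j.
\end{equation}
Fix $E$ and put $\lambda=E-z$. For $y\in\Lambda^+$ and open $z$, let $u^y_z$ be the
wave that agrees with $\Xi(\cdot,y)$ on $\Lambda^+$. By \eqref{corner}, the waves
$u_z^{p_i}$ and $u_z^{w_i}$ avoid $T_i$. Given $f\in P\cH$, define
\[
s^y(y')=\sum_xu^y_z(x)f(x,y').
\]
For $y\in\{p_i,w_i\}$, this function vanishes on $T_i$. By \eqref{L2}, each $s^y$
is square summable for almost every $z$.

\begin{lemma}\label{green}
Let $g^y(y')$, $y,y'\in\Lambda^+$, satisfy the following conditions:
\begin{enumerate}
\item[\rm(a)] $(h-\lambda)g^y=s^y$ on $\Lambda$, for each $y$;
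\item[\rm(b)] $\sum_{y'\sim y}g^{y'}+(V(y)-\lambda)g^y=0$, for each $y\in\Lambda$;
\item[\rm(c)] $g^{p_i}(w_i)=g^{w_i}(p_i)=0$, for each $i$.
\end{enumerate}
Then $\kappa(z,\lambda)\langle e_d,f\rangle=0$.
\end{lemma}

\begin{proof}
By (a) and (b), $s^y(y)=\sum_{y'\sim y}\big(g^y(y')-g^{y'}(y)\big)$ for
$y\in\Lambda$. Sum over $y\in\Lambda$. On the right, the interior edges cancel and
the boundary terms vanish by (c). On the left we obtain
$\sum\Xi(x,y)f(x,y)=\kappa\langle e_d,f\rangle$.
\end{proof}

Condition (b) holds whenever $g^y$ depends linearly on $u^y_z$, by the second
equation in \eqref{two}. Our task is therefore to verify (c).

\subsection{Decay amplitudes. Good energies}

Fix $\Lambda$ and $E$. We keep the notation $\lambda=E-z$, and set
\[
S=S_E=\Sac\cap(E-\Sloc).
\]
Define a function $k_j(z)$ on $\cC$ as follows. It equals
$W_j(z;x)W_j(\lambda;y)$ if $x,y\in T_j\cup\{p_j\}$ and $(x,y)\ne(p_j,p_j)$, and it
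vanishes otherwise.

For almost every $(E,V)$, one has $k_j(z)\in\ell^2(\cC)$ at almost every $z\in S$.
Indeed, $W_j(z)$ is the restriction of a measurable family of waves. Fix a set $B$
on which this family is tame, and regard $\lambda$ as an independent variable with
$Y_j(\lambda)<\infty$. By \eqref{L2},
\[
\int_B\sum_{(x,y)\in\cC}|W_j(z;x)|^2|W_j(\lambda;y)|^2dz
\le\pi C(K+1)(1+Y_j(\lambda))<\infty .
\]
The claim follows by Fubini's theorem.

Let $S_i$ be the set of $z\in S$ such that, for all $j\ne i$, the energy $z$ is
$j$-open, $\lambda$ is $\ell_j$-regular, $Y_j(\lambda)<\infty$, and
$k_j(z)\in\ell^2(\cC)$. On $S_i$ consider the map
\[
D_i(z)=\Big(z,\ \big(\Gamma_j(z),\Gamma_j(\lambda),k_j(z)\big)_{j\ne i}\Big).
\]
It takes values in the separable metric space
$\R\times\prod_{j\ne i}(\mathbb C_+\times\R\times\ell^2(\cC))$. Fix a countable base
of bounded open sets $O$ in this space, and put $B_{i,O}=D_i^{-1}(O)$. These sets
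\emph{do not depend on the potential in $\Lambda\cup T_i$}.

\begin{definition}
An energy $E$ is \emph{$\Lambda$-good} if the following two properties hold.

(G1) Almost every $z\in\Sac$ is open, with $\lambda$ regular for all $\ell_j$.
Almost every $z\in S$ lies in all the sets $S_i$. For almost every
$z\in\Sac\setminus S$, all $Y_j(\lambda)$ are infinite.

(G2) $\int_{B_{i,O}}Z_i(E-z)\,dz=\infty$ whenever $|B_{i,O}|>0$.
\end{definition}

Goodness depends only on $E$ and on the potential outside $\Lambda$. By Fubini's
theorem and Lemma \ref{wells}(ii), a.s.\ almost every $E$ is $\Lambda$-good. By
Lemma \ref{wells}(i), almost every pair $(E,V)$ also has the following property.

\medskip
(G3) Each set $B_{i,O}$ of positive measure contains a point $z$ such that $E-z$ is
an eigenvalue of $h$.

\medskip
For $z\in S_i$, consider the matrix
\[
M=h_\Lambda-\lambda-\sum_{j\ne i}\Gamma_j(\lambda)
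\langle\delta_{p_j},\cdot\rangle\delta_{p_j}
\]
in $\ell^2(\Lambda)$, where $h_\Lambda$ is the restriction of $h$. A null vector of
$M$ extends to an eigenvector of $h$ restricted to $\T\setminus T_i$. Hence $M$ is
invertible for all but countably many $z$. When it is, define $\varphi_z$ by
\[
\varphi_z(w_i)=1,\qquad\varphi_z|_\Lambda=-M^{-1}\delta_{p_i},\qquad
\varphi_z|_{T_j}=\varphi_z(p_j)W_j(\lambda)\quad(j\ne i).
\]
By Lemma \ref{weyl}, the square summable solutions of $(h-\lambda)\varphi=0$ on
$\T\setminus T_i$ are exactly the multiples of $\varphi_z$.

Now let $\Lambda$ be adapted to $d$, let $f\in P\cH$, and let $u_z$ be one of the
families $u_z^{p_i}$, $u_z^{w_i}$. The associated \emph{decay amplitude} is
\begin{equation}\label{amp}
F(z)=\sum_{(x,y)\in\cC,\ y\notin T_i}u_z(x)\varphi_z(y)f(x,y).
\end{equation}

\begin{lemma}\label{cont}
Suppose that $F\ne0$ on a subset of $S_i$ of positive measure. Then there are a
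set $B_{i,O}$ of positive measure and constants $c,C>0$ such that, at every point
of $B_{i,O}$, the matrix $M$ is invertible and
\[
|F(z)|\ge c,\qquad|\varphi_z(p_i)|\le C,\qquad N_z(u_z)\le C .
\]
\end{lemma}

\begin{proof}
The values of $u_z$ on $\Lambda^+$ are polynomials in $z$. So $N_z(u_z)$ and the
coefficients $\alpha_j,\beta_j$, $j\neq i$, in \eqref{wave} are continuous
functions of $D_i(z)$. The same is true of $M$ and, where $M$ is invertible, of
$\varphi_z|_\Lambda$. The sum \eqref{amp} consists of a finite sum over
$\Lambda\times\Lambda$ and the terms
\[
\varphi_z(p_j)\sum_{\cC}\big(\alpha_jk_j(z)+\beta_j\overline{k_j(z)}\big)f,
\qquad j\ne i .
\]
Thus $F$ is also a continuous function of $D_i(z)$ where $M$ is invertible. The
open set on which $M$ is invertible and this function is nonzero is a countable
union of basic sets on which the stated bounds hold. One of them has a preimage of
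positive measure.
\end{proof}

The family of sets $B_{i,O}$ was fixed before $f$, $d$ and the potential in
$\Lambda$. This is what allows $f$ to depend on the whole potential in an
arbitrary way.

\subsection{Conclusion: proof of assertion (A)}

\begin{theorem}\label{orth}
Let $\Lambda$ be adapted to $d$, and let $E$ be $\Lambda$-good. If $\psi\in\cH$ and
$f\in P\cH$ satisfy $(H_0-E)\psi=f$, then $\langle e_d,f\rangle=0$.
\end{theorem}

\begin{proof}
For almost every $z\in\Sac$, put $g^y_z(y')=(u^y_z,\psi(\cdot,y'))$. By \eqref{L2},
$g_z^y\in\ell^2(\T)$. The equation for $\psi$ shows that each $\psi(\cdot,y')$ lies
in the domain of $h$. Lemma \ref{transform} then gives $(h-\lambda)g^y_z=s^y$ on
$\T$. Thus conditions (a) and (b) of Lemma \ref{green} hold.

Fix $i$ and $y\in\{p_i,w_i\}$, and write $g=g^y_z$. Since $s^y=0$ on $T_i$, Lemma
\ref{weyl} applies to $g$ on this branch. We claim that $g(p_i)=g(w_i)=0$ for
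almost every $z\in\Sac$. For $z\notin S$ this follows from
$Y_i(\lambda)=\infty$.

For $z\in S$, both $g$ and $\varphi_z$ are square summable. Summation by parts over
$\T\setminus T_i$ gives
\begin{equation}\label{wr}
F(z)=\sum_{y'\notin T_i}\varphi_z(y')s^y(y')=\varphi_z(p_i)g(w_i)-g(p_i).
\end{equation}
Suppose that $F$ does not vanish almost everywhere on $S$, and take $B_{i,O}$ from
Lemma \ref{cont}. On this set \eqref{wr} gives $|g(p_i)|^2+|g(w_i)|^2\ge c'>0$. By
Lemma \ref{weyl},
\[
\|g^y_z\|^2\ge c'Z_i(E-z).
\]
The family $u_z^y$ is tame on $B_{i,O}$, so the left side is integrable there by
\eqref{L2}. This contradicts (G2).

Hence $F=0$ almost everywhere on $S$. As $g(w_i)=-\Gamma_i(\lambda)g(p_i)$,
\eqref{wr} becomes
\[
\big(1+\Gamma_i(\lambda)\varphi_z(p_i)\big)g(p_i)=0 .
\]
If the first factor vanishes, then $\varphi_z$, continued to $T_i$ as
$\varphi_z(p_i)W_i(\lambda)$, is an eigenvector of $h$. This happens for at most
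countably many $z$. The claim follows, and with it condition (c).

Since $|\Sac|>0$, we can apply Lemma \ref{green} at some $z\ne E/2$, where
$\kappa\neq0$.
\end{proof}

\begin{proof}[Proof of assertion {\bf(A)}]
Fix $U\ne0$ and regard $H_U$ as an operator in the whole of $\ell^2(\T^2)$. Let
$\mathcal Z_\Lambda$ be the set of energies that are not $\Lambda$-good. It is
a.s.\ null and does not depend on $V(y)$ for $y\in\Lambda$. The variable $V(y)$
enters $H_U$ through the operator counting the particles at $y$. This operator is
nonnegative, and $\delta_{(y,x)}$ is an eigenvector of it with a positive
eigenvalue. By \eqref{SA}, almost surely
\[
\one_{\mathcal Z_\Lambda}(H_U)\,\delta_{(y,x)}=0
\quad\text{for all balls }\Lambda,\ y\in\Lambda,\ x\in\T .
\]

Let $H_U\psi=E\psi$ with $0\ne\psi\in\cH$. Choose $(y,x)$ with $\psi(y,x)\ne0$.
Then $E$ is $\Lambda$-good for all $\Lambda\ni y$. Theorem \ref{orth} shows that
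$f=-UP\psi$ is orthogonal to every $e_d$. By Lemma \ref{test}(i), $P\psi=0$. Hence
$H_0\psi=E\psi$, contrary to Theorem \ref{free}.
\end{proof}

\section{Absolutely continuous spectrum}\label{s:B}

To exclude SC spectrum we use quasimodes of $H_0$, in the spirit of subordinacy
theory \cite{GP}. For $\zeta=E+i\eta$, $\eta>0$, and $\xi\in\cH$, write
\[
Q_U(\xi)=\im\langle\xi,(H_U-\zeta)^{-1}\xi\rangle=\eta\|(H_U-\zeta)^{-1}\xi\|^2 .
\]

\subsection{Radiating vectors}

\begin{definition}
A vector $e\in P\cH$ is \emph{radiating at $E$} if there are $C<\infty$ and vectors
$\chi_\eta\in\cH$ in the domain of $H_0$ such that, as $\eta\downarrow0$,
\begin{equation}\label{rad}
P\chi_\eta\to e,\qquad\|(H_0-E-i\eta)\chi_\eta\|^2\le C\eta .
\end{equation}
These vectors form a linear space, denoted by $\cR(E)$.
\end{definition}

Put $r=(H_0-\zeta)\chi_\eta$. Then
$U(H_U-\zeta)^{-1}P\chi_\eta=\chi_\eta-(H_U-\zeta)^{-1}r$, and both terms on the
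right have norm at most $\|r\|/\eta$. Therefore
\begin{equation}\label{Qb}
Q_U(P\chi_\eta)\le4C/U^2\qquad\text{for every }U\ne0 .
\end{equation}

\begin{lemma}\label{abstract}
Fix the potential. If $\cR(E)$ is dense in $P\cH$ for almost every $E$, then for
almost every $U$ the space $P\cH$ lies in the AC subspace of $H_U$.
\end{lemma}

\begin{proof}
By \eqref{SA}, $\int Q_U(\xi)\,dU\le\pi\|\xi\|^2$ for all $\xi\in P\cH$. Fix such a
$\xi$, a number $\delta>0$ and a sequence $\eta\downarrow0$. Set
\[
m(E,L)=\limsup_{\eta}\int_{|U|\ge\delta}\big(Q_U(\xi)-L\big)_+\,dU\le\pi\|\xi\|^2 .
\]
Take $e\in\cR(E)$, with $\chi_\eta$ and $C$ as in \eqref{rad}. By \eqref{Qb},
$Q_U(\xi)\le8C/\delta^2+2Q_U(\xi-P\chi_\eta)$ for $|U|\ge\delta$. So
$m(E,L)\le2\pi\|\xi-e\|^2$ for large $L$. By density, $m(E,L)\to0$ as $L\to\infty$
for almost every $E$.

Let $\mu^{\rm s}_U$ be the singular part of the spectral measure of $\xi$ for
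$H_U$. The measures $\pi^{-1}Q_U(\xi)\,dE$ converge weakly to the spectral measure,
while every limit point of $\min(Q_U(\xi),L)\,dE$ is AC. Hence, for a bounded open
interval $I$,
\[
\pi\mu_U^{\rm s}(I)\le\liminf_\eta\int_I\big(Q_U(\xi)-L\big)_+\,dE .
\]
Integrating in $U$ and using Fatou's lemma in both directions, we obtain
\[
\pi\int_{|U|\ge\delta}\mu^{\rm s}_U(I)\,dU\le\int_Im(E,L)\,dE\longrightarrow0
\qquad(L\to\infty).
\]
It remains to let $\xi$ run through a countable dense set, $\delta\to0$ and
$I\uparrow\R$.
\end{proof}

In the next two subsections we use a basis of waves. Let $z$ be open and not an
eigenvalue of $h_\Lambda$. A wave is then determined by its values at the points
$w_j$, and these values are arbitrary. Let $b^m_z$ be the real wave with
$b^m_z(w_j)=\delta_{jm}$.

\subsection{Two extended particles}

\begin{theorem}\label{acac}
Almost surely, the following holds for every $E\in J$ and every admissible $d$.
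There are vectors $\chi_\eta$ satisfying \eqref{rad} with $P\chi_\eta=e_d$ for all
small $\eta$.
\end{theorem}

\begin{proof}
Take $\Lambda$ adapted to $d$. Here $z$ and $\lambda$ are independent variables. Put
\[
\widetilde\Xi(z,\lambda)=\sum_{m,m'}\Xi(w_m,w_{m'})\;b^m_z\otimes b^{m'}_\lambda .
\]
By \eqref{two}, $\widetilde\Xi=\Xi$ on $\Lambda^+\times\Lambda^+$. On
$(T_j\cup\{p_j\})^2$, the function $\widetilde\Xi$ depends linearly on its four
values on $\{p_j,w_j\}^2$. By \eqref{corner}, it vanishes there. Consequently
$\Pi P\widetilde\Xi=\kappa e_d$.

The set $\Sac\cap(E-\Sac)$ has positive measure and is symmetric about $E/2$. So we
can choose bounded sets $B,B'$ on which all the families $b^m$ are tame, with
$\sup B<\inf B'$ and $|B\cap(E-B')|>0$. Define
\[
\theta_\eta(z,\lambda)=\frac{\one_B(z)\one_{B'}(\lambda)}{2\eta}\,
\one_{\{|z+\lambda-E|<\eta\}},\qquad
\chi'_\eta=\Pi\iint\theta_\eta\,\widetilde\Xi\,dz\,d\lambda .
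\]
The integral is a finite sum of vectors
$(\cF_m^*\otimes\cF_{m'}^*)(\theta_\eta\,\Xi(w_m,w_{m'}))$, where $\cF_m$ is the
transform associated with $b^m$. By Lemma \ref{transform},
\[
\|(H_0-E-i\eta)\chi'_\eta\|^2\le C\eta^2\iint\theta_\eta^2\le C'\eta .
\]
Also $P\chi'_\eta=c_\eta e_d$, where $c_\eta=\iint\theta_\eta\kappa$. The factor
$\kappa$ has a positive lower bound on $B\times B'$. Since $\one_B*\one_{B'}$ is
continuous, $\iint\theta_\eta\to|B\cap(E-B')|>0$. Thus $\liminf c_\eta>0$, and
$\chi_\eta=\chi'_\eta/c_\eta$ has the required properties.
\end{proof}

\subsection{One extended and one localized particle}

\begin{theorem}\label{acloc}
For almost every $(E,V)$ with $|S_E|>0$, the space $\cR(E)$ is dense in $P\cH$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Radiating products.} Let $(\lambda_a,\phi_a)$ be the eigenpairs of
$h$, with $\phi_a$ real and normalized. For each $\Lambda$, cover $\Sac$, up to a
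null set, by countably many sets $B$ on which all $b^m$ are tame. By \eqref{L2},
each function
\[
z\longmapsto\one_B(z)\,P(b^m_z\otimes\phi_a)\in\ell^2(\cC)
\]
is square integrable. For almost every $E$, all the numbers $z_a=E-\lambda_a$ are
Lebesgue points of all these functions, and those $z_a$ lying in $\Sac$ are covered
by the sets $B$. For $z_a\in B$ put
\[
\chi_\eta=\frac1{2\eta}\,\Pi\Big(\cF_m^*\one_{B\cap(z_a-\eta,z_a+\eta)}
\otimes\phi_a\Big).
\]
By Lemma \ref{transform}, these vectors satisfy \eqref{rad} with
$e=\Pi P(b^m_{z_a}\otimes\phi_a)$. By linearity,
\begin{equation}\label{prod}
\Pi P(u\otimes\phi_a)\in\cR(E)\quad\text{for every wave $u$ of energy }z_a\in\Sac .
\end{equation}

\textbf{Step 2. The amplitudes vanish.} We may assume that (G1) and (G3) hold for
all $\Lambda$. Let $f\in P\cH$ be orthogonal to $\cR(E)$. Fix an admissible $d$ and
a ball $\Lambda$ adapted to it. We claim that each amplitude \eqref{amp} vanishes
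almost everywhere on $S$.

If not, take $B_{i,O}$ from Lemma \ref{cont}. By (G3), it contains a point $z_a$.
Outside $T_i$ we have $\phi_a=\phi_a(w_i)\varphi_{z_a}$, and $\phi_a(w_i)\ne0$ by
Lemma \ref{nowhere}. Since $u_{z_a}$ is real and avoids $T_i$, \eqref{prod} gives
\[
0=\langle\Pi P(u_{z_a}\otimes\phi_a),f\rangle=\phi_a(w_i)F(z_a).
\]
This contradicts $|F|\ge c$ on $B_{i,O}$.

\textbf{Step 3. Density.} For almost every $z\in S$, the energy $\lambda=E-z$ has
$Y_\ell(\lambda)<\infty$ for all $\ell$, and each $G(\lambda;y',\cdot)$ is square
summable. Set
\[
g^y(y')=\sum_{y''}G(\lambda;y',y'')\,s^y(y'').
\]
Then $(h-\lambda)g^y=s^y$ on $\T$, and conditions (a), (b) of Lemma \ref{green}
hold.

Let $y\in\{p_i,w_i\}$ and $y'\in T_i$. Outside $T_i$, the function
$G(\lambda;y',\cdot)$ is a square summable solution, hence a multiple of
$\varphi_z$. As $s^y=0$ on $T_i$, the number $g^y(y')$ is a multiple of $F(z)=0$.
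Thus $g^y=0$ on $T_i$, and the equation at $w_i$ gives $g^y(p_i)=0$. This proves
condition (c). Lemma \ref{green}, at some $z\neq E/2$, yields
$\langle e_d,f\rangle=0$. By Lemma \ref{test}(i), $f=0$.
\end{proof}

\subsection{Conclusion: proof of assertions (B) and (C)}

Assume \textsf{(NSC)}. The convolution of an AC measure with any finite measure is
AC. Hence the singular spectrum of $H_0$ is pure point. Let
$\mathcal N\subset\ker P$ be a subspace of $\cH$ that reduces $H_U$ and on which
$H_U$ has singular spectrum. By Duhamel's formula, $e^{itH_0}=e^{itH_U}$ on
$\mathcal N$. So $\mathcal N$ is spanned by eigenvectors of $H_0$, and Theorem
\ref{free} gives $\mathcal N=\{0\}$. It therefore suffices, in each case, to show
that the singular subspace in question lies in $\ker P$.

For {\bf(C)}, let $U\neq0$. By Theorem \ref{acac} and \eqref{Qb}, $Q_U(e_d)$ stays
bounded as $\eta\downarrow0$, at every $E\in J$. The singular part of the spectral
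measure of $e_d$ is carried by the set where $Q_U(e_d)\to\infty$, so it gives no
mass to $J$. Thus the singular subspace of $H_U$ in $J$ is orthogonal to all $e_d$.
By Lemma \ref{test}(i), it lies in $\ker P$.

For {\bf(B)}, recall that $\Sac\cup\Sloc$ has full measure. If $E\notin J$, then
$|S_E|=|\Sac|>0$. Theorems \ref{acac} and \ref{acloc} together show that, a.s.,
$\cR(E)$ is dense for almost every $E\in\R$. By Lemma \ref{abstract}, for almost
every $U$ the singular subspace of $H_U$ lies in $\ker P$. This completes the proof
of Theorem \ref{main}. \qed

\appendix

\section{The extension in Lemma \ref{test}(ii)}\label{a:ext}

Suppose that $\Xi$ has been defined at all pairs at distance $\le k+1$, and that
both equations in \eqref{two} hold at all pairs at distance $\le k$. For $k=0$ this
is provided by \eqref{seed}. We define $\Xi$ at distance $k+2$ so that the
equations hold at distance $k+1$.

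Fix $(x,y)$ at distance $k$, and consider the matrix
$(\Xi(a,b))_{a\sim x,\,b\sim y}$. The first equation at the points $(x,b)$ and the
second at the points $(a,y)$ prescribe its column and row sums:
\begin{equation}\label{sums}
\sum_{a\sim x}\Xi(a,b)=(z-V(x))\Xi(x,b),\qquad
\sum_{b\sim y}\Xi(a,b)=(\lambda-V(y))\Xi(a,y).
\end{equation}
By the two equations at $(x,y)$, the prescribed column sums and row sums have the
same total, namely $(z-V(x))(\lambda-V(y))\Xi(x,y)$.

If $k\ge1$, the entries already defined are those in the row of the neighbor of $x$
towards $y$ and in the column of the neighbor of $y$ towards $x$. This row and this
column satisfy \eqref{sums}, by the equations at distance $k-1$. The remaining
$K\times K$ block must have given row and column sums with equal totals, and this
system is solvable.

If $k=0$, the entries already defined are the diagonal ones. The unknown entries
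are indexed by the edges of the complete bipartite graph on $(K+1)+(K+1)$ vertices,
with a perfect matching removed. This graph is connected because $K\ge2$. So any
row and column sums with equal totals can again be attained.

Each pair at distance $k+2$ occurs in exactly one of these matrices, and so does
each equation at distance $k+1$. Solving the systems by fixed linear right inverses
keeps every entry a real polynomial in $(z,\lambda)$. Induction on $k$ completes
the construction. \qed

\section{Proof of Theorem \ref{free}}\label{a:free}

Enumerate the eigenpairs $(\lambda_a,\phi_a)$ of $h$ measurably, with
$\|\phi_a\|=1$ and $\phi_a(0)>0$. This is possible by Lemma \ref{nowhere}.

\medskip\noindent
\textbf{Step 1. Independence of the squares.} We show that a.s., for any $k\le4$
distinct eigenvalues, the functions $\phi_a^2$ are linearly independent.

Fix an integer $L$ and a rational $\varepsilon\in(0,1)$. Choose infinitely many
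disjoint branches not containing $0$, indexed by $n$. In each, fix a path
$x_3,x_2,x_1,x_0$ directed away from $0$. Call the children of $x_0,x_1,x_2$ that
are not on the path \emph{side vertices}. Let $C_n(\lambda)$ be the event that
$|\Gamma_{(s,c)}(\lambda)|\le R$ for every side vertex $s$ and every child $c$ of
$s$. By \eqref{tail}, we can choose $R$ so that $\PP(C_n(\lambda))\ge9/10$ for
almost every $\lambda$.

Let $A_n$ be the event that $|V(x_m)-L|<\varepsilon$ for $m=0,1,2$ and that
$V(s)>L+KR+1/\varepsilon$ at all side vertices. It has a fixed positive probability
and is independent of $C_n(\lambda)$. On $A_n\cap C_n(\lambda)$, with
$|\lambda|\le L$, \eqref{rec} gives $|\Gamma_{(x_m,s)}(\lambda)|\le\varepsilon$ for
all side vertices.

By the law of large numbers and Fubini's theorem, the following holds a.s.\ for
almost every $\lambda$. Among the $n$ for which $A_n$ occurs, those for which
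$C_n(\lambda)$ occurs have density at least $9/10$. The exceptional set of
$\lambda$ does not depend on $V(0)$. By \eqref{SA} and Lemma \ref{nowhere}, a.s.\
it contains no eigenvalue. In the same way, all eigenvalues are regular for the
edges pointing away from $0$.

Given $k\le4$ distinct eigenvalues in $[-L,L]$, we can therefore find $n$ such that
$A_n$ and all the events $C_n(\lambda_a)$ occur. By Lemma \ref{weyl}, the
eigenvalue equation along the path reads
\[
\phi_a(x_{m+1})=(\lambda_a-L+O(\varepsilon))\phi_a(x_m)-\phi_a(x_{m-1}),
\qquad m=0,1,2,
\]
where the last term is absent for $m=0$. Hence
$\phi_a(x_m)/\phi_a(x_0)=q_m(\lambda_a-L)+O(\varepsilon)$, with $q_0=1$,
$q_1(t)=t$ and $q_{m+1}=tq_m-q_{m-1}$. The error constants depend only on $L$ and
$K$. Each $q_m^2$ is a monic polynomial of degree $m$ in $t^2$. Thus
\[
\det\Big(\frac{\phi_a(x_m)^2}{\phi_a(x_0)^2}\Big)_{0\le m<k,\ a}
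=\prod_{a<b}\big((\lambda_b-L)^2-(\lambda_a-L)^2\big)+O(\varepsilon).
\]
The product is nonzero, and $\varepsilon$ is arbitrary. This proves the claim.

\medskip\noindent
\textbf{Step 2. No coincidences among the pair sums.} Suppose that a relation
$\sum_an_a\lambda_a=0$ holds on an event $\Omega_0$ of positive probability, with
fixed nonzero integers $n_a$ and at most four fixed distinct indices $a$. Fix a
vertex $x$ and all the variables except $t=V(x)$.

By Lusin's theorem, almost every $t$ in the corresponding section of $\Omega_0$ is
a non-isolated point of a compact subset of this section on which the $\phi_a$ are
norm continuous. For $t,t'$ in this subset,
\[
\big(\lambda_a(t')-\lambda_a(t)\big)\langle\phi_a(t'),\phi_a(t)\rangle
=(t'-t)\,\phi_a(t';x)\,\phi_a(t;x).
\]
Letting $t'\to t$, we obtain $\sum_an_a\phi_a(x)^2=0$. So this identity holds for
all $x$, a.s.\ on $\Omega_0$, contrary to Step 1. In particular, a.s.\ the sum
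$\lambda_a+\lambda_b$ determines the unordered pair $\{a,b\}$.

\medskip\noindent
\textbf{Step 3. Conclusion.} The convolution of a continuous measure with any
finite measure is continuous. So the point subspace of $H_0$ is spanned by the
products $\phi_a\otimes\phi_b$. By Step 2, every eigenvector in $\cH$ is a multiple
of a single vector $\phi_a\otimes\phi_b\pm\phi_b\otimes\phi_a$.

For bosons, its diagonal values $2\phi_a(x)\phi_b(x)$ are nonzero by Lemma
\ref{nowhere}. For fermions, $a\neq b$. If the vector vanished on all edges, the
ratio $\phi_a/\phi_b$ would be constant on $\T$, which is impossible. \qed

\end{document}
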